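\documentclass[preprint, nofootinbib, notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Gravitational Wave -- Gauge Field Transparency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational waves oscillate into gauge field waves in a background gauge field that is held fixed. We show that when the background follows its own Yang-Mills motion, the conversion stops accumulating. If $Q_0$ is the initial amplitude of the gauge potential in Planck units, the converted fraction of a high frequency wave never exceeds $4Q_0^2e^{2\sqrt2 Q_0}$, and the coefficient $4$ is optimal. We find the normal modes at finite wavelength in the radiation era, with an error bound that holds for all time outside the parametric resonance bands. We then bound the conversion of plane waves of any strength in the full Einstein-Yang-Mills theory, for any compact gauge group. Efficient conversion requires a gauge potential near the Planck scale.
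\end{abstract}
\maketitle

Very few things can stop a gravitational wave. One of them, given enough distance, is a magnetic field, which turns the wave into light \cite{Gertsenshtein,Zeldovich}. Non-Abelian fields can fill the Universe without selecting a direction, and so offer a cosmological setting for the same effect. Caldwell, Devulder and Maksimova showed that gravitational waves in such a medium disappear and reappear in the manner of neutrino flavors \cite{CDM16,CDM17}. Their solution assumes a weak wave, a high frequency, and a background that is constant in time. In this essay we relax each of these assumptions, and find that a single cancellation controls the outcome.

We work with the theory
\be
S=\int d^4x\sqrt{-g}\left(\frac{M_P^2}{2}R-\frac14F_{\mu\nu}\cdot F^{\mu\nu}\right),\qquad
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+g[A_\mu,A_\nu],
\label{action}
\ee
where $M_P$ is the reduced Planck mass, $g>0$ is the coupling, and the dot is the invariant inner product of a compact Lie algebra. Other matter may be present, provided that it is neutral, has non-negative energy density, obeys the null energy condition, and has no tensor anisotropic stress.

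For the cosmological background we take an expanding spacetime $ds^2=a^2(-d\tau^2+d\vec x^{\,2})$, with $\cH=a'/a$, and $\cN$ commuting SU(2) families, each with $[T_a,T_b]=-\epsilon_{abc}T_c$. Family $n$ is flavor-space locked, $A_i=\phi_n(\tau)T_i$, so that
\be
\phi_n''+2g^2\phi_n^3=0,\qquad \phi_n'^2+g^2\phi_n^4=g^2\Phi_n^4 .
\label{bg}
\ee
The amplitudes $\Phi_n$ and the phases of these periodic solutions are arbitrary. We define
\be
\chi_n=\frac{\phi_n}{aM_P},\qquad E_n=\frac{\phi_n'}{aM_P},\qquad B_n=\frac{g\phi_n^2}{aM_P},\qquad
Q=\frac{(\sum_n\Phi_n^2)^{1/2}}{aM_P},
\ee
and write $\nu=g\max_n\Phi_n$ for the frequency scale of the background. Bars denote the Euclidean norm over families, and a subscript $0$ denotes the initial time. Thus $|\chi|\le Q$, and $Q$ is the physical amplitude of the potential in Planck units. If the gauge field holds a fraction $\Omega\le1$ of the critical density, the Friedmann equation and the scaling $Q\propto1/a$ give
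\be
\beta\equiv\sqrt{|E|^2+|B|^2}=\sqrt{2\Omega}\,\cH\le\nu Q,\qquad
\int_{\tau_0}^{\tau}Q\cH\,d\tau=Q_0-Q .
\label{friedmann}
\ee

Three rough observations suggest what to expect. First, for one family the frozen-background solution \cite{CDM16} converts a fraction $(\beta/\omega)^2\sin^2\omega\tau$ of the wave, where $\omega^2=\beta^2+g^2\phi^2/4$. When $Q\lesssim1$ we have $\omega\lesssim\nu$. The background then changes at least as fast as the conversion proceeds, however short the wavelength.

Second, the detuning $g\phi$ vanishes twice in each period. Every passage through this resonance converts an amplitude of order $Q$, and there are about $\sqrt\Omega/Q$ passages per e-fold of expansion. If they added coherently, even a very weak potential would convert the whole wave.

Third, the mixing is driven by the transverse color force along a light ray. In a homogeneous background a colored particle conserves its canonical momentum, so the net impulse from this force is limited by the potential and does not grow with distance. An Abelian potential $Bz$ is unbounded, but the Yang-Mills potential keeps turning around. This hints that the passages cancel.

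Parts of this picture are known. Caldwell and Devulder \cite{CD18} obtained the time-dependent envelope equations, integrated them numerically for a dark energy model, and noted that a large detuning weakens the effect. A general WKB framework \cite{BEH}, the Abelian triplet \cite{TC}, and a constant color-magnetic field \cite{PR} have also been studied. Maleknejad \cite{Maleknejad} showed that the effective graviton mass disappears when the gauge field is measured against the perturbed triad. Closest to our starting point, Gosala and Dasgupta \cite{GD} found that an SU(2) condensate which follows the triad solves the Yang-Mills equation to first order in a prescribed wave on flat space. Our use of a bounded potential recalls the isotropy theorem for homogeneous fields \cite{CMN}, and nonlinear conversion has been explored through particular cylindrical Einstein-Maxwell solutions \cite{MT}.

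Here we treat the coupled, self-gravitating system and bound the total conversion. To our knowledge the estimates (\ref{finitek}), (\ref{main}), (\ref{chord}) and (\ref{nonlinear}), and the all-orders solution (\ref{exact}), are new.

We begin with linear waves. Let $H$ and $Y_n$ be the canonically normalized, left-handed gravitational and gauge field modes of wavenumber $k$. Suppressing the family index, their equations are\footnote{These are Eqs.~(21) and (22) of Ref.~\cite{CD18} for the opposite helicity, with its dark energy interaction switched off and $\phi''$ eliminated by Eq.~(\ref{bg}). Equation (3) of Ref.~\cite{CDM17} differs in the sign of its $\phi^3$ term, which has no effect at high frequency.}
\begin{align}
H''+\left(k^2-\frac{a''}{a}\right)H&=J\equiv2\sum\left[(E^2-B^2)H+(k+g\phi)BY-EY'\right],\label{H}\\
Y''+(k^2+2gk\phi)Y&=j\equiv2\left[E(H'-\cH H)+(k-g\phi)BH\right].\label{Y}
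\end{align}
Negative $k$ describes the right-handed modes.

First, we identify the normal modes at finite wavelength. We take $a''=0$, which is exact for the theory (\ref{action}), alone or with additional radiation. Consider
\be
G=H+\sum\chi Y,\qquad Z=Y-\chi H ,
\label{modes}
\ee
where $Z$ is the triad variable of Refs.~\cite{Maleknejad,GD}. The background obeys $B=g\phi\chi$, $\chi'=E-\cH\chi$ and $\chi''=-2g\phi B-2\cH\chi'$. Consequently
\begin{align*}
(\chi Y)''+k^2\chi Y&=-2\left[(k+g\phi)BY-EY'\right]+\chi j-2\cH(\chi Y)',\\
(\chi H)''+(k^2+2gk\phi)\chi H&=j+\chi J-2\cH\chi(H'-\cH H).
\end{align*}
The leading terms on the right cancel the mixing in Eqs.~(\ref{H}) and (\ref{Y}), for every $k$. What remains is exactly
\begin{align}
G''+k^2G&=\sum\left[2(E^2-B^2)H+\chi j-2\cH(\chi Y)'\right],\label{G}\\
Z''+(k^2+2gk\phi)Z&=\chi\left[2\cH(H'-\cH H)-J\right].\label{Z}
\end{align}
The original couplings fall off as $\cH=1/\tau$, which is not integrable. The new ones fall off as $Q\cH$, which is.

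To turn this into an estimate, set $\Psi=(kG,G',kZ,Z')$ and let $\cA$ be the norm of $(kH,H',kY,Y')$. Define $\lambda=1+(\nu+\cH_0)/|k|$ and suppose that $\lambda Q_0\le1/2$. Since $|\chi'|\le(\nu+\cH)Q$, the two vectors differ by at most $\lambda Q\cA$, so $\cA\le2|\Psi|$. The Cauchy-Schwarz inequality and Eq.~(\ref{friedmann}) give $|J|\le4\lambda\beta\cA$ and $|j|\le2\lambda\beta\cA$. The right sides of Eqs.~(\ref{G}) and (\ref{Z}) are then each at most $(4\sqrt2+2)\lambda Q\cH\cA$, and their joint norm is at most $22\lambda Q\cH|\Psi|$.

Let $U(\tau,\tau')$ be the propagator for $\Psi$ with these right sides set to zero, and let $K=\sup\|U(\tau,\tau')\|$. Variation of constants and Gronwall's inequality give $|\Psi|\le K|\Psi_0|e^{22K\lambda(Q_0-Q)}$. Inserting this in the source integral, we find
\be
|\Psi(\tau)-U(\tau,\tau_0)\Psi_0|\le K\left(e^{22K\lambda Q_0}-1\right)|\Psi_0|
\qquad\text{for all }\tau\ge\tau_0 .
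\label{finitek}
\ee
{\it Whenever $K$ is finite, the modes (\ref{modes}) propagate independently, up to an error of order $Q_0$ over the entire future.} The same estimate shows that $U(\tau_0,\tau)\Psi(\tau)$ converges. Every background eventually satisfies $\lambda Q\le1/2$, so the oscillations end and $H$ tends to a free wave of constant amplitude.

The constant $K$ is finite for every $k\ne0$ at which the Hill equations $Z''+(k^2+2gk\phi_n)Z=0$ have only bounded solutions. This excludes the parametric resonance bands, where the gauge field is unstable even without gravity \cite{PPV}. Because $\phi_n$ has zero mean over its period $T_n$, the monodromy has trace $2\cos kT_n+O(1/k)$. At large $k$ the bands are therefore confined to shrinking neighborhoods of the multiples of $\pi/T_n$. Inside a band, Eq.~(\ref{G}) still keeps $(kG,G')$ within $22\lambda Q_0\max|\Psi|$ of a free wave.

Second, we obtain the sharp result at high frequency, now for any expansion history. Put $H=he^{-ik\tau}$ and $Y=ye^{-ik\tau}$. On a fixed time interval the coupling to the opposite frequency carries a factor $e^{\pm2ik\tau}$, and an integration by parts shows that its effect is $O(1/k)$. The limit $k\to\infty$ leaves the envelope equations \cite{CD18}
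\be
h'=-\sum(E-iB)y,\qquad y'=-ig\phi y+(E+iB)h .
\label{envelope}
\ee
Their complex conjugates govern the other helicity. We start with a pure gravitational wave, $h=1$ and $y=0$, and ask for the converted fraction $P=|y|^2=1-|h|^2$.

Equation (\ref{bg}) implies $(\phi'+ig\phi^2)'=2ig\phi(\phi'+ig\phi^2)$. For each family we may therefore write
\be
\phi'+ig\phi^2=g\Phi^2e^{2i\theta},\qquad\theta'=g\phi,\qquad0\le\theta\le\pi/2 .
\ee
The substitution $w=e^{i\theta}y$ removes the detuning. With $\xi=\chi e^{i\theta}$, we have
\be
h'=-\kappa^\dagger w,\qquad w'=\kappa h,\qquad
\kappa\equiv(E+iB)e^{i\theta}=\frac{(\phi e^{i\theta})'}{aM_P}=\xi'+\cH\xi .
\label{kappa}
\ee
Apart from the redshift, the coupling is the velocity of the point $\phi e^{i\theta}$. Since $\phi^2=\Phi^2\sin2\theta$, this point runs around a closed curve, the lemniscate of Bernoulli. The coupling always has the full magnitude $|\kappa|=\beta$, yet at fixed $a$ its average over a period is exactly zero.

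Two identities follow from Eq.~(\ref{kappa}):
\be
(w-\xi h)'=\xi\,(\cH h+\kappa^\dagger w),\qquad
(h+\xi^\dagger w)'=\xi^\dagger\kappa\,h-\cH\,\xi^\dagger w .
\label{two}
\ee
We integrate the first, using $|h|\le1$, $|\xi|\le Q$, $|\kappa|\le\sqrt2\,\cH$ and Eq.~(\ref{friedmann}):
\[
|w|\le Q+Q_0+\int_{\tau_0}^\tau Q\cH\,(1+\sqrt2\,|w|)\,d\tau
=2Q_0+\sqrt2\int_{\tau_0}^\tau Q\cH\,|w|\,d\tau .
\]
Gronwall's inequality completes the argument. {\it For any number of families, with any amplitudes and phases, and at all later times,}
\be
P\le4Q_0^2\,e^{2\sqrt2\,Q_0}.
\label{main}
\ee
The evolution is unitary, so the same bound limits the conversion of gauge field waves into gravitational waves.

The identities also give the solution itself. In what follows $Q_0\le1$, and the constants in the error terms are pure numbers. The second identity shows that $h=1+O(Q_0)$, and one iteration gives $h=1+\int\xi^\dagger\kappa\,d\tau+O(Q_0^2)$. Here
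\[
\xi^\dagger\kappa=\frac{1}{2a^2M_P^2}\sum\left(\phi^2-\frac{i\phi'}{g}\right)',\qquad
\left|\phi^2-\frac{i\phi'}{g}\right|=\Phi^2,
\]
so an integration by parts bounds the integral by $Q_0^2$. The first identity then gives $w=\xi-\xi_0+\int\cH\xi\,d\tau+O(Q_0^2)$. Let $\epsilon=\cH/(agM_P)$ be the Hubble rate in units of $gM_P$, which is non-increasing by the null energy condition. Since $\cH\xi_n=-i\epsilon\,(e^{i\theta_n})'$, another integration by parts gives $|\int\cH\xi_n\,d\tau|\le2\epsilon_0$. Hence, uniformly in time,
\be
w_n(\tau)=\xi_n(\tau)-\xi_n(\tau_0)+O(Q_0^2+\epsilon_0),\qquad h=1+O(Q_0^2).
\label{chord}
\ee
{\it The converted amplitude is a chord of the shrinking lemniscate.} The birefringence does not accumulate either, because the phase difference between helicities is $2\arg h=O(Q_0^2)$.

To see that Eq.~(\ref{main}) is sharp, we note that Eq.~(\ref{friedmann}) and the Cauchy-Schwarz inequality give
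\be
Q^2\le\sqrt{2\cN\Omega}\;\epsilon ,
\label{Qeps}
\ee
with equality for equal amplitudes. Take one family, start at $\phi=\Phi$, and let $Q_0\to0$ at fixed $\Omega_0$. Half a period later $\phi=-\Phi$, the angle $\theta$ is again $\pi/4$, and $a$ has changed by a factor $1+O(Q_0)$. The chord joins the two tips of the curve, so $P=4Q_0^2+O(Q_0^3)$.

Large potentials, on the other hand, do produce complete oscillations. For one family in the radiation era, $\kappa=\sqrt{2\Omega}\,e^{3i\theta}/\tau$ and $|\theta-\theta_0|\le\nu\tau$. Freezing $\theta$ changes the unitary evolution by at most $3\sqrt{2\Omega}\,\nu\tau=6\Omega/Q$. Therefore $h$ lies within $6\Omega/Q$ of $\cos[\sqrt{2\Omega}\ln(a/a_0)]$. The familiar oscillations belong to the epoch in which this error is small, and the expansion brings that epoch to a close.

Third, the cancellation survives in the nonlinear theory. Take any compact gauge group, and any solution in which the metric and $A_\mu$ depend only on two null coordinates, with
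\be
ds^2=-e^{\sigma}du\,dv+\gamma_{ij}dx^idx^j,\qquad i,j=1,2 .
\label{plane}
\ee
This class contains the locked background, with $u=\tau-z$ and $v=\tau+z$, together with tensor waves of any strength moving along $z$. Those configurations are invariant under a simultaneous rotation by $\pi$ in space and in flavor, which forbids the components $g_{ui}$ and $g_{vi}$.

For $\mu=u,v$, let $\Theta_\mu=\frac12\gamma^{-1}\partial_\mu\gamma$ and $r=(\det\gamma)^{1/4}$. Choose a complex transverse vector with $m_im^i=0$ and $m_i\bar m^i=1$. The expansion and shear of the wave fronts are $\vartheta_\mu=\partial_\mu\ln r$ and $s_\mu=m_i(\Theta_\mu)^i{}_jm^j$. Differentiating the conditions on $m$ gives
\be
\partial_\mu m^i=(i\omega_\mu-\vartheta_\mu)m^i-s_\mu\bar m^i,\qquad
\partial_\mu m_i=(i\omega_\mu+\vartheta_\mu)m_i+s_\mu\bar m_i ,
\label{frame}
\ee
with $\omega_\mu$ real. We write $D_\mu$ for the gauge covariant derivative, and $\cD_\mu=D_\mu-ip\,\omega_\mu$ on a quantity with $p$ factors of $m$. The dot product is extended bilinearly, and $|X|^2=X\cdot\bar X$. The transverse potential and field strength are
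\be
\alpha=\frac{m^iA_i}{M_P},\qquad
f_\mu=\frac{m^iF_{\mu i}}{M_P}=\cD_\mu\alpha+\vartheta_\mu\alpha+s_\mu\bar\alpha .
\label{f}
\ee
The norm $|\alpha|$ is invariant under gauge transformations that depend on $u$ and $v$, and equals $|\chi|$ on the locked background. The gravitational and gauge field amplitudes carried along a ray of constant $u$ are $rs_u$ and $rf_u$.

The transverse Ricci tensor of the metric (\ref{plane}) and the relevant stress are
\[
R^i{}_j=2e^{-\sigma}r^{-2}\left[\partial_u(r^2\Theta_v)+\partial_v(r^2\Theta_u)\right]^i{}_j,\qquad
T_{ij}m^im^j=-4e^{-\sigma}M_P^2\,f_u\cdot f_v .
\]
By Eq.~(\ref{frame}), the $mm$ component of $\partial_\nu\Theta_\mu$ is $\cD_\nu s_\mu$. The matrix $\partial_v\Theta_u-\partial_u\Theta_v=2[\Theta_u,\Theta_v]$ is antisymmetric with respect to $\gamma$, so $\cD_vs_u=\cD_us_v$. The $mm$ Einstein equation thus reads
\be
\cD_v(rs_u)+r\vartheta_us_v=-r\,f_u\cdot f_v .
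\label{einstein}
\ee
The transverse Yang-Mills equation and the Bianchi identity are
\begin{align*}
D_u(r^2\gamma^{ij}F_{vj})+D_v(r^2\gamma^{ij}F_{uj})&=\tfrac12ge^{\sigma}r^2[A_j,F^{ji}],\\
D_vF_{ui}-D_uF_{vi}&=g[A_i,F_{uv}].
\end{align*}
We contract these with $m_i/r^2$ and $m^i$, respectively, and add them. The result is
\be
\cD_v(rf_u)=rs_u\bar f_v+r[\alpha,W],\qquad
W=\tfrac12g\left(F_{uv}+\tfrac12e^\sigma F_{ij}\bar m^im^j\right).
\label{ym}
\ee
Invariance of the inner product gives $\alpha\cdot[\alpha,W]=0$. Taking the product of Eq.~(\ref{ym}) with $\alpha$ and using Eq.~(\ref{f}), we arrive at the exact identity
\be
r\,f_u\cdot f_v=\cD_v(r\,\alpha\cdot f_u)
+r\left[(\vartheta_v\alpha+s_v\bar\alpha)\cdot f_u-s_u\,\alpha\cdot\bar f_v\right].
\label{identity}
\ee
The self-interaction has dropped out. The source of gravitational waves is a total derivative plus a remainder, and both carry an explicit factor of the potential in Planck units.

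Now follow one ray from $v_0$ to $v_1$, along which the wave front expands, $\vartheta_v>0$. We fix the phase of $m$ so that $\omega_v=0$ there. Equation (\ref{einstein}) integrates to
\be
\Delta(rs_u)+\int r\vartheta_us_v\,dv=-C,\qquad C\equiv\int r\,f_u\cdot f_v\,dv .
\ee
The integral on the left describes backscattering from oppositely moving gravitational waves, and is present in vacuum. The quantity $C$ is the entire amplitude exchanged with the gauge field.

Let $N=\ln(r_1/r_0)$ and $N_*=\ln(\dot r_0/\dot r_1)$, where the overdot is the affine derivative. The Raychaudhuri equation and the null energy condition give $\partial_v\ln\dot r\le-(|s_v|^2+|f_v|^2)/\vartheta_v$. Since $\int\vartheta_v\,dv=N$, the Cauchy-Schwarz inequality yields
\[
\int\sqrt{|s_v|^2+|f_v|^2}\;dv\le\sqrt{NN_*}\,.
\]
Let $q$ and $\cA_{\rm max}$ be the maxima along the ray of $|\alpha|$ and of the total amplitude $r\sqrt{|s_u|^2+|f_u|^2}$. The derivative in Eq.~(\ref{identity}) contributes at most $2q\cA_{\rm max}$ to $|C|$. The remainder is at most $q\cA_{\rm max}(\vartheta_v+\sqrt{|s_v|^2+|f_v|^2})$ at each point. {\it For waves of any strength, profile and polarization, and for any compact gauge group and coupling,}
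\be
|C|\le q\left(2+N+\sqrt{NN_*}\right)\cA_{\rm max}.
\label{nonlinear}
\ee
In a Robertson-Walker spacetime $N$ counts e-folds of expansion and $N_*$ counts e-folds of decline in the Hubble rate. Much like the Lyth bound on the inflaton \cite{Lyth}, Eq.~(\ref{nonlinear}) says that efficient conversion within a few e-folds needs a Planckian field. Both $q$ and $\cA_{\rm max}$ refer to the actual solution, and we do not claim that they stay small if the gauge field becomes unstable.

At a sharp wave front entering the undisturbed background, this qualification is unnecessary. On the front, $s_v=0$, $\alpha=\sum\chi t$ and $f_v=\frac12\sum(E+iB)t$, where $t=(T_1+iT_2)/\sqrt2$ obeys $D_vt=\frac i2g\phi t$. Let $h$ and $y_n$ be the jumps in $rs_u$ and $r\,t_n\cdot f_u$ across the front. Because $t_n\cdot[\alpha,W]=0$ and $d/d\tau=2\partial_v$, Eqs.~(\ref{einstein}) and (\ref{ym}) reduce to the complex conjugate of Eq.~(\ref{envelope}). The results (\ref{main}) and (\ref{chord}) therefore hold for a front of any strength, with no high frequency approximation.

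When the weight of the gauge field can be neglected, the response to a strong wave can be written in closed form. In Rosen coordinates, after a redefinition of $u$, every gravitational plane wave is conformal to $-du\,dv+\hat\gamma_{ij}(u)dx^idx^j$ with $\det\hat\gamma=1$. The Yang-Mills action is conformally invariant, and for fields that depend on $u$ and $v$ its Lagrangian is
\be
{\cal L}=|F_{uv}|^2+\hat\gamma^{ij}D_uA_i\cdot D_vA_j-\tfrac14g^2\left|[A_1,A_2]\right|^2 .
\ee
Factor $\hat\gamma=\Lambda^T\Lambda$ with $\det\Lambda=1$ at one value of $u$, and transport the frame by $\partial_u\Lambda=\frac12\Lambda\hat\gamma^{-1}\partial_u\hat\gamma$. The factorization is preserved, and $\Sigma(u)=(\partial_u\Lambda)\Lambda^{-1}$ is symmetric. Now set
\be
A_u=\tilde A_u,\qquad A_v=\tilde A_v,\qquad A_i=\Lambda^p{}_i(u)\,\tilde A_p .
\label{exact}
\ee
The first and last terms of ${\cal L}$ keep their flat-space form. The middle term becomes $D_u\tilde A_p\cdot D_v\tilde A_p+\frac12\partial_v(\Sigma_{pq}\tilde A_p\cdot\tilde A_q)$, so the wave enters only through a total derivative. {\it Equation (\ref{exact}) maps every flat-space solution $\tilde A(u,v)$ to an exact solution on the gravitational wave.}

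This extends the first-order solution of Ref.~\cite{GD} to all orders in the wave, to all gauge groups, and to anisotropic or chaotic backgrounds. It also displays both regimes at once. For an Abelian potential $\tilde A_1=Bz$, the induced field grows linearly with distance, which is the Gertsenshtein effect. For a bounded Yang-Mills potential, it stays bounded however far the wave travels.

These results tell us where to look for gravitational wave -- gauge field oscillations. By Eq.~(\ref{main}), complete conversion at high frequency needs $Q_0>0.3$. Equation (\ref{Qeps}) then requires an initial Hubble rate above $0.06\,gM_P/\sqrt{\cN}$. For one family with $g=0.1$ and an initial Hubble rate of $10^{-5}M_P$, less than $6\times10^{-4}$ of the wave is ever converted, even if the gauge field dominates the Universe. The tiny or vanishing couplings used in Refs.~\cite{BC,CD18,TC} evade this suppression, and within the theory (\ref{action}) a coupling no larger than about the Hubble rate in Planck units is necessary for a large effect. Axion interactions \cite{AW} add terms to the wave equations and lie outside our analysis.

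The self-interaction that sets a cosmic gauge field oscillating also makes it transparent. The energy density fixes the instantaneous rate of mixing, while the potential limits the total. It is curious that the threshold $gM_P$ is also the cutoff suggested by the weak gravity conjecture \cite{WGC}. If that cutoff applies to the expansion rate, then complete oscillations in a Yang-Mills background can occur only near the limit of validity of the effective theory.

\end{document}
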